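\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\xX}{\mathbf{x}}
\newcommand{\nN}{\mathbf{n}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\norm}[1]{\Vert#1\Vert}

\title[Monotone Morse flow lines in all dimensions]{Monotone Morse flow lines of the expander functional in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
In every dimension, a strictly monotone Morse flow line of the expander functional leaves a smooth asymptotically conical self-expander on a given side if and only if no component is locally minimizing on that side. The flow line is unique up to one time translation for each component, its limit flows are convex, and it ends at a stable self-expander that is smooth outside a set of codimension seven. Examples show that this limit can be singular in every dimension $n\geq 7$, and that a flow line can start at a stable self-expander.
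\end{abstract}
\maketitle

\section{Introduction}\label{IntroSec}
Hypersurfaces $\Sigma_t\subseteq\R^{n+1}$, $n\geq2$, move by \emph{expander mean curvature flow} (EMCF) when
\begin{equation}\label{EMCF}
\left(\frac{\partial\xX}{\partial t}\right)^\perp=\mathbf{H}_{\Sigma_t}-\frac{\xX^\perp}{2},
\end{equation}
where $\xX$ is the position and $\mathbf{H}$ the mean curvature vector. The substitution $(\xX,t)\mapsto(e^{t/2}\xX,e^t)$ turns \eqref{EMCF} into mean curvature flow (MCF). The equation is also the formal downward gradient flow of the expander functional
\[
E[\Sigma]=\int_\Sigma e^{\frac{|\xX|^2}{4}}\,d\mathcal{H}^n,
\]
whose critical points are the \emph{self-expanders}.

A cone $\cC$ with vertex $\mathbf{0}$ is \emph{$C^3$-regular} if $\cC\setminus\{\mathbf 0\}$ is a $C^3$ hypersurface. A hypersurface $\Sigma$ is \emph{$C^k$-asymptotic} to $\cC$ if $\rho\Sigma\to\cC$ in $C^k_{loc}(\R^{n+1}\setminus\{\mathbf0\})$ as $\rho\to0^+$. For a self-expander, $C^1$ convergence implies $C^{2,\alpha}$ convergence \cite[Proposition 3.3]{BWCompact}, and we just say that it is asymptotic to $\cC$. It then generates a MCF $\sqrt{s}\,\Sigma$ out of the cone. One cone may have several self-expanders \cite{AIC,Helmensdorfer}, and the eternal solutions of \eqref{EMCF} joining them give further flows out of the cone, which are not self-similar.

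Such solutions can become singular. We describe them in the language of Bernstein--Chen--Wang \cite{BCW}. Weak flows are recalled in Section \ref{WeakSec}.

\begin{defn}\label{FlowDefn}
Let $I$ be $\R$ or $[T_0,\infty)$. Let $\Omega\subseteq\R^{n+1}\times I$ be an expander weak flow with time slices $\Omega(t)$, and put $M(t)=\partial\Omega(t)$. The flow is:
\begin{enumerate}
\item \emph{strictly monotone} if $\Omega(t_2)\subseteq\Int\Omega(t_1)$ whenever $t_1<t_2$;
\item \emph{asymptotic to $\cC$} if, for each $\eps>0$, there is a ball, the same for all $t\in I$, outside of which $M(t)$ is the normal graph over $\cC$ of a function $w$ with $\sum_{i=0}^2|\xX|^{i-1}|\nabla^iw|\leq\eps$;
\item \emph{regular} if the sets $M(t)$, $t\in[a,b]$, partition $\Omega(a)\setminus\Int\Omega(b)$ for all $[a,b]\subseteq I$, and $t\mapsto\mathcal{H}^n\llcorner M(t)$ is a unit-regular expander Brakke flow whose singular set has parabolic Hausdorff dimension at most $n-1$;
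\item \emph{strongly regular} if it is regular, all its limit flows are convex, and every tangent flow at a point of $M$ is a static multiplicity-one hyperplane or a shrinking $\mathbb{S}^k\times\R^{n-k}$, $1\leq k\leq n$.
\end{enumerate}
A \emph{limit flow} $(\tilde\Omega,\tilde{\mathcal M})$ is a limit of parabolic dilations of $\Omega$ and of its Brakke flow, by factors tending to infinity, about points converging in $\R^{n+1}\times\Int I$. It is \emph{convex} if each $\tilde\Omega(t)$ is convex and there is a $T\in[-\infty,\infty]$ as follows. For $t<T$, the set $\tilde\Omega(t)$ has interior points and $\tilde{\mathcal M}$ is smooth with multiplicity one. The set $\tilde\Omega(T)$ has no interior, and $\tilde\Omega(t)=\emptyset$ for $t>T$.
\end{defn}

By a \emph{region} we mean a closed set that is the closure of its interior.

\begin{defn}\label{LineDefn}
Let $\Omega_-$ be a region whose boundary $\Sigma_-$ is a smooth self-expander asymptotic to $\cC$. A \emph{strictly monotone Morse flow line out of $\Omega_-$}, or \emph{flow line} for short, is a regular strictly monotone expander weak flow $\Omega\subseteq\R^{n+1}\times\R$, asymptotic to $\cC$, such that $\Omega_-=\mathrm{cl}(\bigcup_t\Omega(t))$ and $M(t)\to\Sigma_-$ in $C^\infty_{loc}$ as $t\to-\infty$.
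\end{defn}

Unlike \cite[Definition 1.2]{BCW}, we do not build strong regularity or a forward limit into the definition. We do ask that the asymptotics be uniform as $t\to-\infty$, as they are for the flows constructed there.

The main theorem of \cite{BCW} states that if $2\leq n\leq6$ and every component of $\Sigma_-$ is unstable, then there is a strongly regular flow line out of $\Omega_-$ which converges to a smooth stable self-expander. We remove the restriction on $n$, prove uniqueness, and replace instability by a condition that is necessary as well as sufficient.

\begin{defn}\label{MinDefn}
Let $\Sigma$ be a component of $\Sigma_-$, let $\nN$ be its unit normal pointing into $\Omega_-$, and let $\Gamma_v=\{p+v(p)\nN(p)\mid p\in\Sigma\}$. We call $\Sigma$ \emph{locally minimizing in $\Omega_-$} if there is an $\eps>0$ so that $E[\Gamma_v]-E[\Sigma]\geq0$ for all $v\in C^\infty_c(\Sigma)$ with $0\leq v\leq\eps$. The difference is computed in any sufficiently large ball.
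\end{defn}

A closed set $Z\subseteq\R^{n+1}$ is \emph{static} if $Z\times\R$ is an expander weak flow. Supports of $E$-stationary varifolds are static, and so are regions bounded by them.

\begin{thm}\label{MainThm}
For $n\geq2$, let $\cC\subseteq\R^{n+1}$ be a $C^3$-regular cone. Let $\Omega_-$ be a region whose boundary $\Sigma_-$ is a smooth self-expander asymptotic to $\cC$. There is a flow line out of $\Omega_-$ if and only if no component of $\Sigma_-$ is locally minimizing in $\Omega_-$. In that case:
\begin{enumerate}
\item Every flow line is strongly regular.
\item If $\Sigma_-$ is connected, the flow line is unique up to time translation. If $\Sigma_-$ has $k$ components, the flow lines are parameterized by $\R^k$, with one time translation for each component.
\item For every flow line, $\Omega_+=\bigcap_t\Omega(t)$ is the largest static subset of $\Int\Omega_-$. Its boundary $\Sigma_+$ is a stable, possibly singular, self-expander asymptotic to $\cC$. Outside a closed set of Hausdorff dimension at most $n-7$, which is empty if $n\leq6$, $\Sigma_+$ is smooth and $M(t)\to\Sigma_+$ smoothly as $t\to\infty$.
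\end{enumerate}
\end{thm}

\begin{rem}
An unstable component is locally minimizing on neither side, by the second variation along a non-negative function. Hence Theorem \ref{MainThm} contains \cite[Theorem 1.3]{BCW}. For generic cones, uniqueness of the one-sided ancient solution is due to Chen \cite[Proposition 4.9]{Chen}. Theorem \ref{AncientThm} removes the genericity, as anticipated in \cite[Remark 6.9]{BCW}, and does not assume monotonicity.
\end{rem}

The singular set in Item (3) cannot be dispensed with, and our hypothesis is strictly weaker than instability.

\begin{thm}\label{ExampleThm}
There are smooth cones $\cC$ and regions $\Omega_-$, bounded by connected smooth self-expanders $\Sigma_-$ asymptotic to $\cC$, of each of the following kinds.
\begin{enumerate}
\item For every $n\geq7$: $\Sigma_-$ is unstable and $\Sigma_+$ contains the minimal cone over $\mathbb{S}^3\times\mathbb{S}^{n-4}$. Moreover, $\Int\Omega_-$ contains no smooth self-expander asymptotic to $\cC$.
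\item For every $n\geq2$: $\Sigma_-$ is stable, and yet there is a flow line out of $\Omega_-$.
\end{enumerate}
\end{thm}

Thus \cite[Theorem 1.3]{BCW}, with its smooth limit, is false for every $n\geq7$. Item (2) confirms the suspicion expressed in \cite{Chen} that Theorem 1.2 of that paper fails for non-generic cones. We do not treat singular $\Sigma_-$, and we do not know whether the dimension $n-7$ is attained when $n>7$.

Strong regularity comes from the next result. It applies in particular to the flows of \cite[Theorem 1.5]{BCW}, for which the conclusion was known when $n\leq6$.

\begin{thm}\label{RegThm}
For $n\geq2$, let $\Omega$ be a regular strictly monotone expander weak flow asymptotic to a $C^3$-regular cone. If $M$ is smooth for $t\in(\inf I,t_0)$ for some $t_0>\inf I$, then $\Omega$ is strongly regular.
\end{thm}

When $n\geq7$, the obstacle in White's theory \cite{WhiteSize,WhiteNature} is that a singular minimal cone might be a limit flow. For compact mean convex flows, a bound on the ratio of curvature to speed excludes this; see White \cite{WhiteSubsequent}, Haslhofer--Kleiner \cite{HK}, Haslhofer--Hershkovits \cite{HH} and, for star-shaped flows, Lin \cite{Lin}. Along our flow lines the speed decays like a Gaussian at infinity, so no global bound of this kind can be expected. Instead of localizing the estimates, we change the equation. We cap the flow off by shrinking spheres, and solve a transport equation for a new weight under which the capped flow is an exact solution. A weighted flow is a circle-invariant MCF in a warped product, an idea that goes back to Smoczyk \cite{Smoczyk}. The structure theorem of \cite{HH} then applies unchanged.

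For the ancient part of the flow line we use a Crandall--Rabinowitz \cite{CR} family of barriers whose expander mean curvature is compactly supported. Analyticity of the family gives the dichotomy in Theorem \ref{MainThm}. Passing from barriers to a monotone orbit is a standard step for order-preserving systems \cite{DH}; compare also \cite{BWTop} and \cite[Section 6]{BCW}. Uniqueness rests on an invariant cone, in the spirit of Merle--Zaag \cite{MZ} and of \cite{CM,CCMS,Chen}. To compare non-compact flows we treat a ball and its complement separately, as in \cite{CDS}. The continuation through singularities and the convergence as $t\to\infty$ are taken from \cite{BCW}.

Section \ref{PrelimSec} collects facts about weak flows and about graphs over self-expanders. Section \ref{RegSec} proves Theorem \ref{RegThm}. Section \ref{AncientSec} classifies the one-sided ancient solutions, and Section \ref{LineSec} deduces Theorem \ref{MainThm}. The examples are constructed in Section \ref{ExampleSec}. Some routine proofs are placed in Appendix \ref{AppSec}.

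\section{Preliminaries}\label{PrelimSec}
We write $r=|\xX|$, $B_R=\{r<R\}$, and $D$ for the Euclidean derivative. The constant $C$ may change from line to line.

\subsection{Weak flows}\label{WeakSec}
Let $X$ be a vector field on a Riemannian manifold $N$, and let $I$ be an interval. A closed set $Z\subseteq N\times I$ is a \emph{weak $X$-flow} if the following hold at each $(p,b)\in Z$ with $b>\inf I$.
\begin{enumerate}[label=(W\arabic*)]
\item $(p,b)$ is a limit of points of $Z$ with $t<b$.
\item Suppose $f$ is smooth near $(p,b)$, $f(p,b)=0$, $\nabla f(p,b)\neq0$, and $f>0$ at the nearby points of $Z$ with $t<b$. Then, at $(p,b)$,
\[
\tr_{(\nabla f)^\perp}\nabla^2f-X\cdot\nabla f-\partial_tf\geq0.
\]
\end{enumerate}
This is the local form of the definition of Hershkovits--White; see \cite[Corollary 4, Lemma 7 and Section 11]{HW}. \emph{Expander weak flows} are the case $N=\R^{n+1}$, $X=-\xX/2$. Supports of Brakke flows are weak flows \cite[Section 10]{Ilmanen}, and so are limits of weak flows \cite[Theorem 24]{HW}. We also need the following avoidance principle \cite[Theorem 2.3 and Proposition 2.6]{BCW}.
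\begin{enumerate}[label=(W\arabic*),start=3]
\item If two expander weak flows are disjoint in $\bar B_R\times\{a\}$ and in $\partial B_R\times[a,b]$, then they are disjoint in $\bar B_R\times[a,b]$.
\end{enumerate}

\begin{lem}\label{ArrivalLem}
Let $\Omega$ be a regular strictly monotone expander weak flow asymptotic to $\cC$, and put $u(x)=\sup\{t\mid x\in\Omega(t)\}\in[-\infty,\infty]$. For times $t>\inf I$ the following hold.
\begin{enumerate}
\item $\Omega(t)=\{u\geq t\}$, $M(t)=\{u=t\}$, and $u$ is continuous on $\Int\Omega(t)$.
\item The spacetime tracks of $M(t)$ and of $Y(t)=\R^{n+1}\setminus\Int\Omega(t)$ are expander weak flows.
\item $M$ is smooth outside a fixed ball. At each smooth point the inward speed $F$ is positive, so $u$ is smooth there and $|Du|=1/F$.
\end{enumerate}
\end{lem}
\begin{proof}
The set $\{u\geq t\}=\Omega(t)$ is closed, and $\{u>t\}$ is open by strict monotonicity. Together with the partition property this gives (1).

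Let $x\in M(t)$. Every ball about $x$ contains points where $u<t$. For $t'<t$ close to $t$, the set $M(t')$ therefore separates the ball, and so has positive $\mathcal H^n$-measure in it. Hence $M$ is the support of its Brakke flow, and is a weak flow. A point of $Y$ is either in $M$ or interior to $Y$, so $Y$ inherits (W1) and (W2) from $M$.

Far from the origin the Gaussian density is one by Definition \ref{FlowDefn}(2), so unit-regularity gives smoothness. On the smooth part, $F\geq0$ solves a linear parabolic equation. If it had a zero, it would vanish in a backward neighborhood of that point, contrary to strict monotonicity.
\end{proof}

We quote two results. A region with smooth boundary is \emph{strictly expander mean convex} if $\mathbf H-\xX^\perp/2$ is nowhere zero on the boundary and points inward.

\begin{thm}[{\cite[Theorem 1.5 and Proposition 5.1]{BCW}}]\label{BCWThm}
Let $n\geq2$, and let $\Omega_0$ be a strictly expander mean convex region whose boundary is $C^3$-asymptotic to a $C^3$-regular cone $\cC$. There is a regular strictly monotone expander weak flow, asymptotic to $\cC$, which starts from $\Omega_0$ and is smooth for a short time. As $t\to\infty$, $M(t)$ converges to a stable, possibly singular, self-expander asymptotic to $\cC$. The convergence is smooth outside a closed set of dimension at most $n-7$.
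\end{thm}

The \emph{level set flow} of a compact set is the largest weak flow, with $X=0$, that starts from it.

\begin{thm}[White, Haslhofer--Hershkovits]\label{HHThm}
Let $K$ be a smooth compact strictly mean convex region in a closed Riemannian manifold of any dimension, and let $K_t$ be its level set flow.
\begin{enumerate}
\item The flow $K_t$ is strictly monotone, and $\partial K_t$ is the level set flow of $\partial K$.
\item All its limit flows are convex. Its tangent flows are static multiplicity-one hyperplanes, or shrinking round spheres or cylinders.
\end{enumerate}
\end{thm}
Item (1) is in \cite[Section 3]{WhiteSize}. Item (2) is \cite[Theorem 1.5]{HH}, which extends \cite[Theorem 1]{WhiteNature} to all dimensions.

\subsection{Graphs over a self-expander}\label{GraphSec}
Let $\Sigma$ be a smooth self-expander asymptotic to a $C^3$-regular cone, with unit normal $\nN$ and shape operator $A=-D\nN$. It has a tubular neighborhood of uniform width. Since there are no compact self-expanders, it has finitely many components. The asymptotics, and the interior estimates of \cite{EH} applied to $\sqrt s\,\Sigma$, give $|\nabla^kA|\leq C_k(1+r)^{-1}$ for all $k\geq 0$. Also $\xX\cdot\nN=2\tr A$, and hence $A\xX^\top=-2\nabla\tr A$. Put
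\[
\Sigma^{\leq R}=\Sigma\cap\bar B_R,\qquad\Sigma^{\geq R}=\Sigma\setminus B_R.
\]
All $C^k$ and $C^{k,\alpha}$ norms are unweighted, and $\alpha\in(0,1)$ is fixed.

The vector $\mathbf N=\nN-(I-vA)^{-1}\nabla v$ is normal to $\Gamma_v$. The graphs of $v(\cdot,t)$ therefore move by \eqref{EMCF} exactly when
\begin{equation}\label{GraphEqn}
\partial_tv=\cN(v):=\mathbf H_{\Gamma_v}\cdot\mathbf N-\tfrac12(\xX\cdot\nN+v)+\tfrac12\xX^\top\cdot(I-vA)^{-1}\nabla v.
\end{equation}
Write $\cN(v)=Lv+Q(v)$, where
\[
L=\Delta+\tfrac12\xX\cdot\nabla+|A|^2-\tfrac12.
\]
We have $(I-vA)^{-1}-I=vA(I-vA)^{-1}$ and $A\xX^\top=-2\nabla\tr A$, so $Q$ has no unbounded coefficients. It is a rational function of $v,\nabla v,\nabla^2v,A,\nabla A$, is affine in $\nabla^2v$, and vanishes to second order at $v=0$. In particular, $Q\colon C^{2,\alpha}\to C^{0,\alpha}$ is real analytic near $0$. Moreover, wherever the $2$-jets of $v_1$ and $v_2$ have small size at most $\eta$,
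\begin{equation}\label{DiffEqn}
\cN(v_1)-\cN(v_2)=(L+P)(v_1-v_2),\qquad P=P^{ij}\nabla_{ij}+P^i\nabla_i+P^0,
\end{equation}
with $|P^{ij}|+|\nabla P^{ij}|+|P^i|+|P^0|\leq C\eta$.

Our basic tool is a maximum principle on the ends. Put $\gamma=e^{-r^2/6}$.

\begin{lem}\label{ExtLem}
There are $\eta_1>0$ and $R_0>1$, depending only on $n$ and a bound for $r|A|$, with the following property. Let $R\geq R_0$, and let the coefficients of $P$, which may depend on time, be bounded by $\eta_1$. Then, on $\Sigma^{\geq R}$,
\begin{equation}\label{SuperEqn}
(L+P)1\leq-\tfrac14,\qquad(L+P)\sqrt r<0,\qquad(L+P)\gamma<0.
\end{equation}
Suppose $w$ is bounded and $\partial_tw\leq(L+P)w$ on $\Sigma^{\geq R}\times J$, where $J=[a,b]$ or $J=(-\infty,b]$. Suppose $w\leq0$ on $\partial\Sigma^{\geq R}\times J$, and also at $t=a$ in the first case. Then $w\leq0$.
\end{lem}
\begin{proof}
Since $\xX\cdot\nN=O(r^{-1})$, we have $|\xX^\top|^2=r^2+O(r^{-2})$ and $\nabla^2r^2=2g+O(r^{-2})$. Hence, as $r\to\infty$,
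\[
L1=-\tfrac12+o(1),\qquad L\sqrt r=(-\tfrac14+o(1))\sqrt r,\qquad L\gamma=(-\tfrac1{18}+o(1))r^2\gamma.
\]
The operator $P$ contributes at most $C\eta_1$, $C\eta_1\sqrt r$ and $C\eta_1r^2\gamma$, respectively. This proves \eqref{SuperEqn}. When $J=[a,b]$, compare $w$ with $\eps\sqrt r$ and let $\eps\to0$. When $J=(-\infty,b]$, compare it on $[a,b]$ with $\eps\sqrt r+e^{-(t-a)/4}\sup|w|$, and let $a\to-\infty$ as well.
\end{proof}

The lemma includes time-independent $w$. On all of $\Sigma\times[a,b]$, the comparison principle for bounded functions follows in the same way from the barrier $\eps e^{Ct}(1+r^2)$. Fix $\eta_0>0$ so small that Lemma \ref{ExtLem} applies to \eqref{DiffEqn} whenever $\eta\leq\eta_0$. Let
\[
\mathcal Y=C^{0,\alpha}(\Sigma),\qquad\mathcal X=\{w\in C^{2,\alpha}(\Sigma)\mid\xX\cdot\nabla w\in\mathcal Y\}
\]
with their natural norms. The next two lemmas are proved in Appendix \ref{AppSec}.

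\begin{lem}\label{EstLem}
If $\eta_0$ is small enough, the following hold.
\begin{enumerate}
\item A solution of \eqref{GraphEqn} on $\Sigma\times[t-1,t]$ with $\norm{v}_{C^2}\leq\eta_0$ satisfies $\norm{v(\cdot,t)}_{C^k}\leq C_k\sup|v|$ for all $k$. For a solution on $\Sigma^{\geq R}\times[t-1,t]$, the estimate holds on $\Sigma^{\geq2R}$. The same is true of bounded solutions of $\partial_tv=Lv$.
\item If $\norm{v_0}_{C^{2,\alpha}}$ is small, then \eqref{GraphEqn} has a solution on $\Sigma\times[0,2]$ with $v(\cdot,0)=v_0$ and $\norm{v(\cdot,t)}_{C^{2,\alpha}}\leq C\norm{v_0}_{C^{2,\alpha}}$.
\item For $V\in C^\infty_c(\Sigma)$, the operator $L+V\colon\mathcal X\to\mathcal Y$ is Fredholm of index zero.
\end{enumerate}
\end{lem}

Consider an ancient or stationary solution on $\Sigma^{\geq R}$ of either kind in Item (1). By Lemma \ref{ExtLem} it is bounded by $C\gamma$, and by Item (1) its derivatives are bounded. Interpolation on unit balls gives
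\begin{equation}\label{DecayEqn}
|v|\leq C\gamma,\qquad|\nabla^kv|\leq C_ke^{-r^2/7}\qquad\text{for }r\geq2R,
\end{equation}
uniformly in time. Lemma \ref{ExtLem} and \eqref{DecayEqn} involve only $\Sigma^{\geq R}$. They therefore apply to any conical end of a self-expander, including the end of a minimal cone.

\begin{lem}\label{GraphLem}
Let $\Sigma$ be asymptotic to $\cC$, and let $\Omega\subseteq\R^{n+1}\times\R$ be a regular strictly monotone expander weak flow asymptotic to $\cC$. For each $\eta>0$ there is a ball outside of which $M(t)$ is, for all $t$, the graph over $\Sigma$ of a solution of \eqref{GraphEqn} with $C^2$ norm at most $\eta$. Likewise, if a conical end of a self-expander is asymptotic to a minimal cone, then it is a graph over that cone whose $C^2$ norm tends to zero at infinity.
\end{lem}

Finally, let $\langle\cdot,\cdot\rangle$ and $\norm{\cdot}_0$ refer to $L^2(\Sigma,e^{r^2/4}d\mathcal H^n)$, and put $\norm{w}_1^2=\norm{w}_0^2+\norm{\nabla w}_0^2$. Integrating the identity $\Div(e^{r^2/4}\xX^\top)=(n+r^2/2)e^{r^2/4}$ against $w^2$ gives
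\begin{equation}\label{HardyEqn}
\norm{rw}_0\leq4\norm{\nabla w}_0.
\end{equation}
Thus $L+V$ is self-adjoint with discrete spectrum; compare \cite[Lemma 4.1]{BWDegree}. If $\Sigma$ is connected, the largest eigenvalue is simple and has a positive eigenfunction. Eigenfunctions are $O(r^{n/2}e^{-r^2/8})$, by the local estimate on balls of radius $1/r$. Stability means that the largest eigenvalue of $L$ is non-positive.

\section{Proof of Theorem \ref{RegThm}}\label{RegSec}
We first pass from weighted flows to mean curvature flows.

\begin{lem}\label{LiftLem}
Let $\phi$ be a smooth function on a flat manifold $N_0$. Give $N=N_0\times\mathbb S^1$ the metric $g_{N_0}+e^{2\phi}d\theta^2$. If $Z$ is a weak $(-D\phi)$-flow in $N_0$, then $Z\times\mathbb S^1$ is a weak flow in $N$ with $X=0$.
\end{lem}
\begin{proof}
Property (W1) is clear. Let $f$ be as in (W2) at $(p,\theta_0,b)$. By (W1) for $Z$, we have $f(p,\theta,b)\geq0$ for $\theta$ near $\theta_0$. Hence $f_\theta=0$ and $f_{\theta\theta}\geq0$ at the point. The function $f_0=f(\cdot,\theta_0,\cdot)$ is then admissible in (W2) for $Z$, and
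\[
\tr_{(\nabla f)^\perp}\nabla^2f-\partial_tf=\bigl(\tr_{(Df_0)^\perp}D^2f_0+D\phi\cdot Df_0-\partial_tf_0\bigr)+e^{-2\phi}f_{\theta\theta}\geq0.\qedhere
\]
\end{proof}

The main step is to make the flow compact by changing the weight far away.

\begin{prop}\label{CapProp}
Let $\Omega$ be as in Theorem \ref{RegThm}, and let $a\in(\inf I,t_0)$ and $b>a$. For every large $R$ there are a smooth function $\phi$ on $\R^{n+1}$, and compact sets $\hat\Omega(t)\subseteq B_{4R}$ for $t\in[a,b]$, such that:
\begin{enumerate}
\item $\phi=r^2/4$ on $B_{2R}$, and $\hat\Omega(t)\cap B_{2R}=\Omega(t)\cap B_{2R}$;
\item $\hat\Omega$ and $\hat M(t)=\partial\hat\Omega(t)$ are weak $(-D\phi)$-flows, and the $\hat M(t)$ partition $\hat\Omega(a)\setminus\Int\hat\Omega(b)$;
\item $\hat M(a)$ is smooth, and its outward normal $\nN$ satisfies $\Div\nN+D\phi\cdot\nN>0$.
\end{enumerate}
\end{prop}
\begin{proof}
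Choose $a'\in(\inf I,a)$ and put $b'=b+1$. Let $u$ and $F$ be as in Lemma \ref{ArrivalLem}. By Definition \ref{FlowDefn}(2), both $|\xX\cdot\nN|/r$ and $F/r$ tend to zero on $M(t)$ as $r\to\infty$, uniformly in $t$. So for large $R$ we have $R>b'-a'+2$ and, on $M(t)\cap B_{4R}\setminus B_R$, the flow is smooth with
\begin{equation}\label{SlowEqn}
|\xX\cdot\nN|\leq\tfrac12r,\qquad2(b'-a')\max\{F,1\}<\tfrac12R.
\end{equation}

\emph{The cap.} Let $m(y,z)$ be a smoothing of $\min\{y,z\}$. We require that $m=\min\{y,z\}$ when $|y-z|\geq1$, that $0\leq\min\{y,z\}-m\leq1$, that $m_y,m_z\geq0$, and that $m_y+m_z=1$. Put $m(\infty,z)=z$. On a neighborhood of $\Omega(a')$ define
\[
\beta=b'+2+3R-r,\qquad\hat u=m(u,\beta),\qquad\hat\Omega(t)=\{\hat u\geq t\}.
\]
The set $\hat\Omega(a')$ is a compact subset of $B_{4R}$. Let $W=\{a'\leq\hat u\leq b'\}$. On $B_{3R}$ we have $\beta>b'+2$, so $\hat u=u$ near every point of $B_{3R}$ where either function is at most $b'$. Thus $\hat\Omega(t)$ and $\Omega(t)$ agree in $B_{3R}$ for $t\in[a',b']$.

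Near a point of $W\setminus B_R$, either $\hat u=\beta$, or $u$ is finite and hence smooth. In the second case $D\hat u=m_yDu+m_zD\beta$, and $|Du\cdot D\beta|\leq\frac12|Du|$ by \eqref{SlowEqn}. Hence
\[
|D\hat u|^2\geq\tfrac12\bigl(m_y^2|Du|^2+m_z^2\bigr)\geq\tfrac14\min\{F^{-2},1\}.
\]
So $\hat u$ is smooth and has no critical points on $W\setminus B_R$. It increases at unit rate along $V=D\hat u/|D\hat u|^2$. By \eqref{SlowEqn}, every integral curve of $V$ in $W\setminus B_R$ has length less than $R/2$.

\emph{The weight.} On $W\setminus B_R$ put $\nN=-D\hat u/|D\hat u|$ and
\[
q=\Div\nN+\tfrac12\xX\cdot\nN-|D\hat u|^{-1}.
\]
This function vanishes in $B_{3R}$, where the level sets of $\hat u$ move by \eqref{EMCF}. From any point of $W$ with $r>3R/2$, the backward integral curve of $V$ reaches $\{\hat u=a'\}$ without entering $B_R$. On this part of $W$ we may therefore solve
\[
V\cdot D\zeta=q\,|D\hat u|^{-1},\qquad\zeta=0\text{ on }\{\hat u=a'\}.
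\]
The solution is smooth, and it vanishes where $r<5R/2$ because the curves are short. Extend it by zero to the rest of $W$. Take $\chi\in C_c^\infty((a',b'))$ equal to $1$ near $[a,b]$, and set
\[
\phi=\tfrac14r^2+\chi(\hat u)\zeta,
\]
where the last term is extended by zero outside $W$. Then $\phi$ is smooth and (1) holds.

Since $D\zeta\cdot\nN=-q$, we have
\[
\Div\nN+D\phi\cdot\nN=|D\hat u|^{-1}\qquad\text{on }\{a\leq\hat u\leq b\}\setminus B_R.
\]
In other words, outside $B_R$ the level sets of $\hat u$ form a classical $(-D\phi)$-flow. Inside $B_{2R}$, neither the flow nor the weight has changed. As (W1) and (W2) are local, Lemma \ref{ArrivalLem} gives (2). Item (3) holds outside $B_R$ by the last identity. It holds inside because $M(a)$ is smooth and $F>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{RegThm}]
Consider a limit flow at $(x_0,t_1)$. Apply Proposition \ref{CapProp} with $a<t_1<b$ and $x_0\in B_R$. Place $B_{5R}$ in a flat torus $N_0$, and modify $\phi$ outside $B_{4R}$ so that it is a smooth function on $N_0$. Let $N$ be the closed manifold of Lemma \ref{LiftLem}. The mean curvature of $\hat M(a)\times\mathbb S^1$ in $N$ is $\Div\nN+D\phi\cdot\nN>0$. So Theorem \ref{HHThm} applies to the level set flow $K_t$ of $\hat\Omega(a)\times\mathbb S^1$, started at time $a$.

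By Lemma \ref{LiftLem} and Theorem \ref{HHThm}(1), for $t\in[a,b]$,
\[
\hat\Omega(t)\times\mathbb S^1\subseteq K_t,\qquad\hat M(t)\times\mathbb S^1\subseteq\partial K_t.
\]
A point of $\hat\Omega(a)\setminus\hat\Omega(t)$ lies on $\hat M(t')$ for some $t'<t$. The circle over it then lies in $\partial K_{t'}$, which is disjoint from $K_t$. Therefore $K_t=\hat\Omega(t)\times\mathbb S^1$. In particular,
\[
K_t\cap(B_{2R}\times\mathbb S^1)=(\Omega(t)\cap B_{2R})\times\mathbb S^1\qquad\text{for }t\in[a,b].
\]

Suppose $(\tilde\Omega,\tilde{\mathcal M})$ is obtained from $\Omega$ by dilating about $(x_i,t_i)\to(x_0,t_1)$. Dilating $K_t$ by the same factors about $(x_i,\theta_0,t_i)$, for a fixed $\theta_0$, produces $(\tilde\Omega\times\R,\tilde{\mathcal M}\times\R)$. This product is convex by Theorem \ref{HHThm}(2), and hence so is $(\tilde\Omega,\tilde{\mathcal M})$. For a tangent flow, the product is a static hyperplane or a round shrinker that splits off the last coordinate. Removing that factor gives the list in Definition \ref{FlowDefn}(4).
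\end{proof}

\section{One-sided ancient solutions}\label{AncientSec}
In this section $\Sigma$ is a component of $\Sigma_-$, and $\nN$ points into $\Omega_-$. ``Locally minimizing'' always refers to this side. A \emph{one-sided ancient solution} is a positive solution $v$ of \eqref{GraphEqn} on $\Sigma\times(-\infty,t_0]$ with $\norm{v(\cdot,t)}_{C^2}\to0$ as $t\to-\infty$.

\begin{thm}\label{AncientThm}
A one-sided ancient solution exists if and only if $\Sigma$ is not locally minimizing. After a time translation, any two such solutions agree for all sufficiently negative times. For those times $\partial_tv>0$.
\end{thm}

\subsection{A family of barriers}
Fix $R>R_0$ with $\Sigma^{\leq R_0}\neq\emptyset$. Fix also a non-negative $\omega\in C_c^\infty(\Sigma\cap B_R)$ with $\omega\geq1+|A|^2$ on $\Sigma^{\leq R_0}$.

\begin{prop}\label{FamilyProp}
There are $a_0>0$ and real analytic maps $a\mapsto v_a\in\mathcal X$ and $a\mapsto\lambda(a)\in\R$, defined for $|a|<a_0$, such that $\norm{v_a}_{C^2}\leq\eta_0/2$ and
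\begin{equation}\label{FamilyEqn}
v_0=0,\qquad\partial_av_a>0,\qquad\cN(v_a)=\lambda(a)\,\omega\,v_a.
\end{equation}
\end{prop}
\begin{proof}
The largest eigenvalue of $L-\lambda\omega$ is continuous in $\lambda$. It is negative at $\lambda=1$ and tends to $+\infty$ as $\lambda\to-\infty$. So it vanishes at some $\lambda_0$. Let $\varphi>0$ be the corresponding eigenfunction. It is bounded, so it lies in $\mathcal X$ by \eqref{DecayEqn}.

Let $T=L-\lambda_0\omega\colon\mathcal X\to\mathcal Y$. If $z\in\mathcal X$ and $Tz$ is supported in $B_R$, then $z$ satisfies \eqref{DecayEqn}. As $2/7>1/4$, such a $z$ has $\norm{z}_1<\infty$, and $\langle Tz,\varphi\rangle=0$. It follows that $\ker T=\R\varphi$ and that $\omega\varphi$ is not in the range of $T$. Let $\mathcal X_0$ be a closed complement of $\R\varphi$ in $\mathcal X$. By Lemma \ref{EstLem}(3), the map
\[
\mathcal X_0\times\R\to\mathcal Y,\qquad(z,\lambda)\mapsto Tz-\lambda\omega\varphi,
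\]
is an isomorphism. It is the derivative in $(z,\lambda)$, at $(0,0,\lambda_0)$, of the analytic map
\[
(a,z,\lambda)\mapsto(L-\lambda\omega)(\varphi+z)+a^{-1}Q\bigl(a(\varphi+z)\bigr).
\]
The implicit function theorem gives an analytic curve of zeros $(a,z_a,\lambda(a))$. Put $v_a=a(\varphi+z_a)$. These functions are smooth by elliptic regularity.

As $a\to0$, $\partial_av_a\to\varphi$ in $\mathcal X$. So $\partial_av_a>0$ on $\Sigma^{\leq R}$ for small $a$. On $\Sigma^{\geq R}$ it is a bounded solution of $(L+P)w=0$ with $P$ small. It is therefore positive there too, by Lemma \ref{ExtLem} and the strong maximum principle.
\end{proof}

Because $\lambda$ is analytic, after shrinking $a_0$ exactly one of the following holds:
\[
(+)\quad\lambda>0\text{ on }(0,a_0);\qquad\qquad(-)\quad\lambda\leq0\text{ on }(0,a_0).
\]
Fix $a_1\in(0,a_0)$.

\begin{prop}\label{DichotomyProp}
The self-expander $\Sigma$ is locally minimizing if and only if $(-)$ holds.
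\end{prop}
\begin{proof}
Assume $(-)$, and take $0<\eps<\min_{\Sigma^{\leq R}}v_{a_1}$. The slab
\begin{equation}\label{SlabEqn}
U_\eps=\{p+d\,\nN(p)\mid p\in\Sigma,\ 0\leq d\leq\eps\}
\end{equation}
is foliated by its intersections with the graphs of $v_a$, $0\leq a\leq a_1$, and of $v_{a_1}+s$, $0<s\leq\eps$. Leaves of the first kind have $\cN\leq0$. Leaves of the second kind meet $U_\eps$ only over $\Sigma\setminus\bar B_R$, and there $\cN(v_{a_1}+s)\leq-s/4$ by \eqref{DiffEqn} and \eqref{SuperEqn}. So the upward unit normal $\boldsymbol\nu$ of the foliation, which is locally Lipschitz, satisfies $\Div(e^{r^2/4}\boldsymbol\nu)\geq0$. For $v\in C_c^\infty(\Sigma)$ with $0\leq v\leq\eps$, the divergence theorem on the set between $\Sigma$ and $\Gamma_v$ gives $E[\Gamma_v]-E[\Sigma]\geq0$.

Assume $(+)$. For $\rho>2R$, let $\chi$ be a radial cutoff with uniformly bounded derivatives, equal to $1$ on $B_\rho$ and supported in $B_{\rho+1}$. By the first variation formula,
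\[
E[\Gamma_{\chi v_a}]-E[\Sigma]=-\int_0^a\!\!\int_\Sigma\cN(\chi v_b)\,\chi\,\partial_bv_b\,J_b\,d\mathcal H^n\,db,
\]
where the factor $J_b$ satisfies $0<J_b\leq Ce^{r^2/4}$. By \eqref{FamilyEqn}, the integral over $\Sigma^{\leq\rho}$ is positive and independent of $\rho$. On the rest of $\Sigma$, \eqref{DecayEqn} and Lemma \ref{ExtLem} give $|\cN(\chi v_b)|\leq Cre^{-r^2/7}$ and $|\partial_bv_b|\leq C\gamma$. That part of the integral therefore tends to zero as $\rho\to\infty$. Hence $E[\Gamma_{\chi v_a}]-E[\Sigma]<0$ for large $\rho$. Since $a>0$ is arbitrarily small, $\Sigma$ is not locally minimizing.
\end{proof}

\subsection{Existence}
\begin{prop}\label{ExistProp}
In case $(-)$ there is no one-sided ancient solution. In case $(+)$ there is one with $\partial_tv>0$.
\end{prop}
\begin{proof}
Assume $(-)$, and let $v$ be a one-sided ancient solution. Decrease $t_0$ so that $\norm{v}_{C^2}\leq\eta_0$. For each $a\in(0,a_0)$, we have $v\leq v_a$ on $\Sigma^{\leq R}$ for all sufficiently negative times. By Lemma \ref{ExtLem}, the same holds on all of $\Sigma$. As $v_a$ is a supersolution, $v(\cdot,t_0)\leq v_a$. Letting $a\to0$ contradicts $v>0$.

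Now assume $(+)$, and fix a small $\delta$ with $0<\delta<\max_{\Sigma^{\leq R}}v_{a_1}$. We claim that
\begin{equation}\label{GapEqn}
\text{if }0\leq\bar v\leq\delta,\ \norm{\bar v}_{C^2}\leq\eta_0\text{ and }\cN(\bar v)=0,\text{ then }\bar v\equiv0.
\end{equation}
If not, then $\bar v>0$ by the strong maximum principle. Let $b\in(0,a_1)$ be the largest parameter with $v_b\leq\bar v$ on $\Sigma^{\leq R}$. By Lemma \ref{ExtLem}, $w=\bar v-v_b$ is non-negative on $\Sigma$. It has a zero, and $(L+P)w=-\lambda(b)\omega v_b\leq0$. Hence $w\equiv0$, which is impossible because $\lambda(b)\omega v_b\not\equiv0$. This proves \eqref{GapEqn}.

For small $a>0$, let $v^a$ be the solution of \eqref{GraphEqn} with initial value $v_a$. Let $T_a$ be the first time at which $\max_{\Sigma^{\leq R}}v^a=\delta$. Up to that time $v^a\leq\delta$ on all of $\Sigma$, by Lemma \ref{ExtLem}. If $\delta$ is small enough, applying Items (1) and (2) of Lemma \ref{EstLem} alternately shows that $v^a$ exists up to time $T_a$, with $\norm{v^a}_{C^2}\leq\eta_0$.

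Since $v_a$ is a subsolution, $v^a\geq v_a$. Comparing $v^a$ with its time translates then shows that it is non-decreasing in $t$. If $T_a=\infty$, then $v^a$ increases to a positive stationary solution, contrary to \eqref{GapEqn}. So $T_a<\infty$. On the other hand $v^a\leq e^{Ct}\sup v_a$, so $T_a\to\infty$ as $a\to0$.

Along a subsequence, $v^a(\cdot,T_a+t)$ converges locally smoothly to a solution $v$ on $\Sigma\times(-\infty,0]$. This solution is non-decreasing, $0\leq v\leq\delta$, and $\max_{\Sigma^{\leq R}}v(\cdot,0)=\delta$. Its limit as $t\to-\infty$ is stationary, and hence zero by \eqref{GapEqn}. By \eqref{DecayEqn} and Lemma \ref{EstLem}(1), $v(\cdot,t)\to0$ in every $C^k$ norm.

Suppose $\partial_tv$ vanishes at some $(p,t_1)$. By the strong maximum principle, $v$ is stationary, and hence zero, for $t\leq t_1$. By comparison it is then zero for all $t$, a contradiction. So $\partial_tv>0$, and therefore $v>0$.
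\end{proof}

\subsection{Uniqueness}
Let $\mu_1>\mu_2$ be the two largest eigenvalues of $L$. Let $f>0$ satisfy $Lf=\mu_1f$ and $\norm{f}_0=1$. Fix $\beta\in(\mu_2,\mu_1)$, choosing $\beta>0$ if $\mu_1>0$.

\begin{lem}\label{RateLem}
Every one-sided ancient solution satisfies $e^{-\beta t}\norm{v(\cdot,t)}_0\to0$ as $t\to-\infty$.
\end{lem}
\begin{proof}
If $\mu_1\leq0$, then $\beta<0$ and the claim follows from \eqref{DecayEqn}.

Suppose $\mu_1>0$, and take $\beta'\in(\beta,\mu_1)$. For $\delta>0$ the set $G=\{f\geq\delta\}$ is compact, and
\[
(L-\beta')(f-\delta)=(\mu_1-\beta')f+\delta\bigl(\beta'+\tfrac12-|A|^2\bigr).
\]
The right side is positive where $|A|^2\leq\frac14$. If $\delta$ is small, it is also positive on the compact set $\{|A|^2\geq\frac14\}$. Fix such a $\delta<\max f$.

We have $\partial_tv=(L+P)v$, and the coefficients of $P$ tend to zero as $t\to-\infty$. So there is a $t_1$ such that $e^{\beta't}(f-\delta)$ is a subsolution of this equation on $G\times(-\infty,t_1]$. It vanishes on $\partial G$. For $t<t_1$, comparison on $G\times[t,t_1]$ gives
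\[
e^{\beta'(t_1-t)}\min_Gv(\cdot,t)\leq C\sup v(\cdot,t_1).
\]
Since $\Sigma$ is connected, the parabolic Harnack inequality now gives $v\leq Ce^{\beta't}$ on $\Sigma^{\leq R}$ for $t\leq t_1-1$. The function $e^{\beta't}\gamma$ is a supersolution on $\Sigma^{\geq R}$, so Lemma \ref{ExtLem} yields $v\leq Ce^{\beta't}\gamma$ everywhere. As $\norm{\gamma}_0<\infty$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{AncientThm}]
By Propositions \ref{DichotomyProp} and \ref{ExistProp}, only uniqueness remains. Let $v_1,v_2$ be one-sided ancient solutions, and let $\eta>0$ be small. The functions $\langle v_i(\cdot,t),f\rangle$ are positive and continuous, and tend to zero as $t\to-\infty$. So we may translate each solution in time to arrange that $\norm{v_i}_{C^2}\leq\eta$ for $t\leq0$, and that $w=v_1-v_2$ satisfies $\langle w(\cdot,0),f\rangle=0$.

We have $\partial_tw=(L+P)w$. The decay \eqref{DecayEqn} justifies the computations below. Integrating the second order term by parts, and using \eqref{DiffEqn} and \eqref{HardyEqn}, gives
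\[
|\langle Pw,y\rangle|\leq C\eta\norm{w}_1\norm{y}_1.
\]
Write $w=\kappa f+z$ with $\kappa=\kappa(t)$ and $\langle z,f\rangle=0$. Then $\langle Lz,z\rangle\leq\mu_2\norm{z}_0^2$ and $\langle Lz,z\rangle\leq C\norm{z}_0^2-\norm{z}_1^2$. A convex combination of these gives $\langle Lz,z\rangle\leq\beta\norm{z}_0^2-c\norm{z}_1^2$, with $c>0$ independent of $\eta$. Hence $\mathcal D=\norm{z}_0^2-\kappa^2$ satisfies
\begin{align*}
\tfrac12\mathcal D'&=\langle Lz,z\rangle-\mu_1\kappa^2+\langle Pw,z-\kappa f\rangle\\
&\leq\beta\mathcal D-c\norm{z}_1^2-(\mu_1-\beta)\kappa^2+C\eta\bigl(\norm{z}_1^2+\kappa^2\bigr).
\end{align*}
For small $\eta$ this gives $(e^{-2\beta t}\mathcal D)'\leq-c'e^{-2\beta t}\norm{w}_0^2$ with $c'>0$. By Lemma \ref{RateLem}, $e^{-2\beta t}\mathcal D\to0$ as $t\to-\infty$. Since $\kappa(0)=0$,
\[
0\leq\mathcal D(0)\leq-c'\int_{-\infty}^0e^{-2\beta t}\norm{w}_0^2\,dt.
\]
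Thus $w\equiv0$ for $t\leq0$.
\end{proof}

\section{Existence and uniqueness of monotone Morse flow lines}\label{LineSec}
We describe points near $\Sigma_-$ as $p+d\,\nN(p)$, where $p\in\Sigma_-$ and $\nN$ points into $\Omega_-$. The following comparison principle requires no regularity of $Z$ at infinity.

\begin{prop}\label{CompareProp}
Let $\Omega$ be a flow line out of $\Omega_-$.
\begin{enumerate}
\item Suppose $Z\subseteq\Omega_-\times[a,\infty)$ is an expander weak flow with $Z(a)\subseteq\Int\Omega(a)$. Then $Z(t)\subseteq\Int\Omega(t)$ for all $t\geq a$.
\item If $Z\subseteq\Int\Omega_-$ is static, then $Z\subseteq\Omega(t)$ for all $t$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $Y$ be as in Lemma \ref{ArrivalLem}, and take $R$ large. By Lemma \ref{GraphLem}, outside $B_R$ the set $Y(t)\cap\Omega_-$ is $\{0\leq d\leq v(p,t)\}$. Here $v$ solves \eqref{GraphEqn}, and $\norm{v}_{C^2}$ is much smaller than $\eta_0$.

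(1) Suppose $b>a$ is the first time at which $Z$ meets $Y$ in $\bar B_{4R}$. On $\Sigma_-^{\geq2R}\times[a,b]$ put
\[
\chi=\bigl(R^2-(r-4R)^2\bigr)_+,\qquad\xi=e^{-K(t-a)}\chi^2.
\]
For every $P$ as in Lemma \ref{ExtLem}, on $\{\chi>0\}$ we have
\[
(\partial_t-L-P)\xi\leq e^{-K(t-a)}\bigl(-K\chi^2-|\nabla\chi|^2+C\chi\bigr).
\]
Since $\nabla\chi\neq0$ on the boundary of this set, we can fix $K$ so that the right side is non-positive. Choose $\delta>0$ so small that $\norm{\delta\xi}_{C^2}$ is much smaller than $\eta_0$ and $Z(a)$ misses $\{0\leq d\leq v+\delta\xi\}$. This is possible because $\xi$ has compact support. For $\eps>0$ put
\[
w=v+\delta\xi-\eps\sqrt r.
\]

We claim that $Z$ misses the compact set $\{0\leq d\leq w\}$ over $\Sigma_-^{\geq2R}\times[a,b]$. Otherwise there is a first contact, over some $(p,t)$ with $t>a$. By (W1) and the choice of $b$, $Z$ misses $\{0\leq d<v\}$ over $\partial\Sigma_-^{\geq2R}\times[a,b]$. So $p$ is an interior point, and by (W1) again the contact is at $d=w(p,t)$. If $\chi(p)=0$, replace $\xi$ by zero. This lowers $w$, keeps the contact, and makes $w$ smooth near $p$.

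As $d\geq0$ on $Z$, the flow $Z$ lies above the graph of $w$ at nearby earlier points. So (W2) gives $\partial_tw\geq\cN(w)$ at $(p,t)$. At this point $\eps\sqrt r\leq v+\delta\xi$, so the $2$-jet of $w$ has size at most $\eta_0$. By \eqref{DiffEqn} and \eqref{SuperEqn},
\[
\partial_tw-\cN(w)=\delta(\partial_t-L-P)\xi+\eps(L+P)\sqrt r<0.
\]
This contradiction proves the claim.

Letting $\eps\to0$, we see that $Z$ misses $\{0\leq d<v+\delta\xi\}$. In particular, $Z$ and $Y$ are disjoint in $\partial B_{4R}\times[a,b]$. By (W3) they are disjoint in $\bar B_{4R}\times[a,b]$, contrary to the choice of $b$. Since $R$ is arbitrarily large, (1) follows.

(2) For very negative $t$, $M(t)$ is a graph over all of $\Sigma_-$, and $v(\cdot,t)\to0$ uniformly as $t\to-\infty$. As $Z$ is closed and disjoint from $\Sigma_-$, there is a $t_1$ such that $Z$ misses $\{0\leq d\leq v\}$ over $\Sigma_-^{\leq2R}$ for $t\leq t_1$. For each $\eps>0$, the function $w=v-\eps\sqrt r$ is negative on $\Sigma_-^{\geq2R}$ at all sufficiently early times. The first contact argument above, with $\delta=0$, shows that $Z$ misses $\{0\leq d\leq w\}$ over $\Sigma_-^{\geq2R}$ for $t\leq t_1$. Letting $\eps\to0$ gives $Z\subseteq\Omega(t_1)\subseteq\Int\Omega(t_1-1)$. Now apply (1).
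\end{proof}

\begin{proof}[Proof of Theorem \ref{MainThm}]
\emph{Necessity.} Let $\Omega$ be a flow line. By Lemma \ref{GraphLem} and the local smooth convergence to $\Sigma_-$, for very negative $t$ the hypersurface $M(t)$ is the graph of a solution $v$ with $\norm{v(\cdot,t)}_{C^2}\to0$. Strict monotonicity gives $v>0$. By Theorem \ref{AncientThm}, no component of $\Sigma_-$ is locally minimizing.

\emph{Existence.} Suppose that none of the components $\Sigma^1,\dots,\Sigma^k$ is locally minimizing. Let $v^j$ be the solution on $\Sigma^j$ given by Proposition \ref{ExistProp}. Given $\tau\in\R^k$, put $v(\cdot,t)=v^j(\cdot,t+\tau_j)$ on $\Sigma^j$. For $t\leq t_0$, with $t_0$ very negative, let
\[
\Omega(t)=\Omega_-\setminus\{0\leq d<v(\cdot,t)\}.
\]
This is a smooth strictly monotone flow, and by \eqref{DecayEqn} it is asymptotic to $\cC$. As $\partial_tv>0$, the region $\Omega(t_0)$ is strictly expander mean convex.

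Its boundary is $C^3$-asymptotic to $\cC$. By \eqref{DecayEqn}, it is enough to check this for $\Sigma_-$. Near a point of $\cC\setminus\{\mathbf0\}$, the flow $\sqrt s\,\Sigma_-$ is the graph of a solution $U$ of graphical MCF with $C^3$ initial data, and $U$ is $C^{2,\alpha}$ up to $s=0$. The first derivatives of $U$ solve a linear uniformly parabolic equation with H\"older coefficients and $C^2$ initial data. Their second derivatives are therefore continuous up to $s=0$, as required.

Theorem \ref{BCWThm} now continues the flow to $[t_0,\infty)$. The two pieces join smoothly at $t_0$, and together they form a flow line.

\emph{Item (1).} Every flow line is smooth for very negative $t$, so Theorem \ref{RegThm} applies.

\emph{Item (2).} By Theorem \ref{AncientThm}, every flow line agrees for very negative $t$ with the one just constructed for some $\tau$. This $\tau$ is unique because $\partial_tv^j>0$. It remains to show that two flow lines with $\Omega(a)=\Omega'(a)$ agree for $t\geq a$. For $h>0$, apply Proposition \ref{CompareProp}(1) to $Z(t)=\Omega'(t+h)$. This gives $\Omega'(t+h)\subseteq\Omega(t)$ for $t\geq a$. Letting $h\to0$ shows that the functions of Lemma \ref{ArrivalLem} satisfy $u'\leq u$ on $\Omega(a)$. By symmetry $u'=u$ there, and so the flows agree.

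\emph{Item (3).} The set $\Omega_+\times\R$ is the limit of time translates of $\Omega$. So $\Omega_+$ is static, and it lies in $\Int\Omega_-$. By Proposition \ref{CompareProp}(2), it contains every static subset of $\Int\Omega_-$. By strict monotonicity, $M(t)\to\partial\Omega_+$ as closed sets. By Item (2), every flow line is one of those constructed above, so the remaining assertions follow from Theorem \ref{BCWThm}.
\end{proof}

\section{Proof of Theorem \ref{ExampleThm}}\label{ExampleSec}
Both examples are found by shooting in a class of symmetric self-expanders. Such classes are studied in \cite{AIC,Helmensdorfer,IlmanenLectures,SilvaNeto}. In particular, the monotone quantity $G$ below and the asymptotics of the ends appear in \cite{SilvaNeto}. We prove what we need.

\subsection{Invariant self-expanders}
Write points of $\R^{n+1}$ as $(y,z)\in\R^j\times\R^k$. We use two cases.
\begin{itemize}
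\item $(j,k)=(4,n-3)$, where $n\geq7$. The group is $O(j)\times O(k)$, and $|y|=r\cos\theta$, $|z|=r\sin\theta$ with $0<\theta<\pi/2$. Put $h=3\log\cos\theta+(n-4)\log\sin\theta$.
\item $(j,k)=(n,1)$. The group is $O(n)$, and $|y|=r\cos\theta$, $z=r\sin\theta$ with $|\theta|<\pi/2$. Put $h=(n-1)\log\cos\theta$.
\end{itemize}
In both cases $h''\leq-1$ and $h$ has its maximum at an angle $\theta_0\geq0$. The cone $\cC_0=\{\theta=\theta_0\}$ is minimal. An invariant self-expander is generated by a unit speed curve that solves
\begin{equation}\label{ODE}
\dot r=\cos\psi,\qquad r\dot\theta=\sin\psi,\qquad r\dot\psi=h'(\theta)\cos\psi-\bigl(n+\tfrac12r^2\bigr)\sin\psi.
\end{equation}
Every critical point of $r$ is a strict minimum, which we call a \emph{tip}. In $\{\theta>\theta_0\}$, every critical point of $\theta$ is a strict maximum. Where $\dot r>0$, we use the variable $\tau=\log r$, and \eqref{ODE} becomes
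\begin{equation}\label{TauODE}
\theta_\tau=\tan\psi,\qquad\psi_\tau+\bigl(n+\tfrac12r^2\bigr)\theta_\tau=h'(\theta).
\end{equation}

\begin{lem}\label{ArcLem}
A solution with $\dot r>0$ at some point continues as a graph $\theta(r)$ up to $r=\infty$. We call this an \emph{outgoing arc}. It has the following properties.
\begin{enumerate}
\item There is an angle $\Theta$ with $|\theta-\Theta|+|\psi|\leq Cr^{-2}$ and $|A|\leq Cr^{-1}$ for large $r$, locally uniformly in the initial data. So the arc generates an end asymptotic to the cone $\{\theta=\Theta\}$.
\item The angle $\Theta$ is a $C^1$ function of the initial data, with non-zero differential. Every solution of the variational equation satisfies $\delta\theta=\delta\Theta+O(r^{-2})$.
\item If the arc begins at a tip of radius $\rho$ and afterwards lies in $\{\theta>\theta_0\}$, then $\Theta\to\theta_0$ as $\rho\to0$, uniformly over all such arcs.
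\end{enumerate}
\end{lem}
\begin{proof}
The function $G=h(\theta)+\log\cos\psi$ satisfies $G_\tau=(n+r^2/2)\tan^2\psi\geq0$. Hence $\theta$ stays in a compact subset of its range and $\zeta=\tan\psi$ stays bounded. So the arc continues to $r=\infty$. With primes on $\theta$ and $\zeta$ denoting $d/dr$,
\[
r\theta'=\zeta,\qquad r\zeta'=(1+\zeta^2)\bigl(h'(\theta)-(n+\tfrac12r^2)\zeta\bigr).
\]
For $r>3$, the quantity $r^2|\zeta|$ decreases whenever it exceeds $4\sup|h'(\theta)|$. Thus $\zeta=O(r^{-2})$, and (1) follows.

The variational equations have the form
\[
r\,\delta\theta'=\delta\zeta,\qquad r\,\delta\zeta'=O(1)\delta\theta-\bigl(\tfrac12r^2+O(1)\bigr)\delta\zeta.
\]
For $r\geq R$ and $R$ large they give
\[
r^2|\delta\zeta(r)|\leq C\sup_{[R,r]}|\delta\theta|+R^2|\delta\zeta(R)|.
\]
So $\delta\theta$ is bounded and converges at the rate $r^{-2}$, locally uniformly in the data. Hence $\Theta$ is $C^1$. The solution with $(\delta\theta,\delta\zeta)=(1,0)$ at $r=R$ has $\delta\Theta=1+O(R^{-2})\neq0$. This proves (2).

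In (3), $\theta$ has at most one critical point, so $\int|\tan\psi|\,d\tau\leq\pi$. Also $-h'(\theta)\geq\theta-\theta_0>0$. Integrating \eqref{TauODE} therefore gives
\[
\int_{\log\rho}^0\bigl(\theta-\theta_0+|\tan\psi|\bigr)\,d\tau\leq C(n).
\]
At some point the integrand is at most $C/|\log\rho|$, and there $G=h(\theta_0)-o(1)$ as $\rho\to0$. Since $G$ increases to $h(\Theta)$, (3) follows.
\end{proof}

In both cases there is a continuous invariant function $\ell$, homogeneous of degree one and with the sign of $\theta-\theta_0$, which is smooth off $\cC_0$ and has minimal level sets. In the second case take $\ell=z$. In the first case $\cC_0$ is area-minimizing \cite{BDG,Lawson}. By Hardt--Simon \cite[Theorem 2.1]{HS}, each side of it contains a unique area-minimizing hypersurface $S_\pm$ at unit distance from the origin. This hypersurface is smooth, meets each ray of that side once and transversally, and is asymptotic to $\cC_0$. By uniqueness it is invariant. Put $\ell=\pm\lambda$ on $\lambda S_\pm$.

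On any smooth self-expander $\Sigma$ we have $\Delta\ell=\tr_{T\Sigma}D^2\ell+\frac12D\ell\cdot\xX^\perp$. The right side equals $\ell/2$ when $\Sigma$ is tangent to a level set. Hence
\begin{equation}\label{EllEqn}
\Delta\ell=\tfrac12\ell+O(|\nabla\ell|),
\end{equation}
uniformly on compact subsets of $\R^{n+1}\setminus\cC_0$. Along a profile curve, $\Delta\ell=m^{-1}(m\dot\ell)\,\dot{}$, where $m=r^{n-1}e^{h}$. We record three facts.
\begin{enumerate}[label=(\alph*)]
\item By \eqref{EllEqn}, $\ell$ has no negative local minimum on a smooth self-expander.
\item If $\ell>0$ and $\dot\ell>0$ at one point of a solution of \eqref{ODE}, then the solution exists for all later arclengths and $\dot\ell$ stays positive. Indeed, on a bounded interval \eqref{EllEqn} gives $(m\dot\ell)\,\dot{}\geq-Cm|\dot\ell|$. So $m\dot\ell$ is bounded below by a positive constant. As $\dot\ell$ is bounded, $m$ stays away from zero.
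\item Along any end of a self-expander that is asymptotic to $\cC_0$, we have $\ell\to0$. Indeed, by Lemma \ref{GraphLem} and \eqref{DecayEqn}, the end lies within $C\gamma$ of $\cC_0$. Each non-zero level set of $\ell$ stays at distance at least $cr^{-N}$ from $\cC_0$, for some $c,N>0$, by the Harnack inequality on dyadic annuli.
\end{enumerate}

\subsection{A singular limit}
\begin{proof}[Proof of Theorem \ref{ExampleThm}(1)]
Take $(j,k)=(4,n-3)$.

\emph{A family of self-expanders.} By Lemma \ref{ArcLem}(2), the outgoing arcs near $\cC_0$ with limit angle $\theta_0$ form a $C^1$ family $\theta_a(r)$, $|a|<a_1$, in which $a=0$ is the cone. The variation $\partial_a\theta_a$ is non-trivial and $O(r^{-2})$, so it defines a bounded Jacobi field on the end. By Lemma \ref{ExtLem}, there is an $R$, independent of small $a$, such that this field has no zero in $r\geq R$. Shrinking $a_1$ and changing the sign of $a$ if necessary, we may assume $\partial_a\theta_a>0$ for $r\geq R$.

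For $0<a<a_1$, orient the maximal solution containing $\theta_a$ so that it arrives from infinity along this arc. On the arc, $\ell>0$, and $\ell\to0$ at infinity by (c). So $\dot\ell>0$ at points arbitrarily far out. By (b), the solution is complete and $\ell$ is strictly increasing along it. In particular, it is embedded and lies in $\{\theta>\theta_0\}$.

The solution has a tip. Otherwise $r$ would decrease forever and $\theta$ would be eventually monotone, so the curve would have finite length in the forward direction. After the tip it is an outgoing arc, with limit angle $\Theta(a)\geq\theta_0$. Equality is excluded by (c), because $\ell$ is positive and increasing. We obtain a connected smooth self-expander $\Sigma_a\subseteq\{\ell>0\}$ asymptotic to $\cC_0\cup\{\theta=\Theta(a)\}$.

As $a\to0$, the radius of the tip tends to zero, by continuous dependence. Lemma \ref{ArcLem} shows that $\Theta$ is $C^1$ on $(0,a_1)$ and that $\Theta(a)\to\theta_0$ as $a\to0$. By Sard's theorem, there is a regular value $\theta_*>\theta_0$ in the range of $\Theta$. Let $a_*$ be its smallest preimage. Then
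\begin{equation}\label{ChoiceEqn}
\Theta'(a_*)>0,\qquad\theta_0<\Theta(a)<\theta_*\quad\text{for }0<a<a_*.
\end{equation}
Let $\Sigma_-=\Sigma_{a_*}$ and $\cC=\cC_0\cup\{\theta=\theta_*\}$. Let $\Omega_-$ be the region bounded by $\Sigma_-$ that contains $\{\ell\leq0\}$.

\emph{Instability.} Let $J$ be the Jacobi field $\partial_a\Sigma_a$ at $a_*$, measured along the unit normal $-\sin\psi\,e_r+\cos\psi\,e_\theta$. On each end $J=r\cos\psi\,\partial_a\theta$. So $J<0$ far out on the incoming end, and by \eqref{ChoiceEqn} $J>0$ far out on the outgoing end. Let $\hat J$ equal $J$ up to its first zero, and vanish afterwards. By \eqref{DecayEqn}, $\norm{\hat J}_1<\infty$, and the quadratic form of $L$ vanishes on $\hat J$. If $\Sigma_-$ were stable, then $\hat J$ would be a first eigenfunction and would have no zeros. Hence $\Sigma_-$ is unstable, and Theorem \ref{MainThm} applies.

\emph{The limit.} The set $\Omega_+$ is the largest static subset of $\Int\Omega_-$. It is therefore invariant, and it contains the static set $\{\ell\leq0\}$. The singular set of $\Sigma_+$ is invariant and has dimension at most $n-7$, so it contains no orbit of dimension $n-1$. Thus, over $\{r>0,\ 0<\theta<\pi/2\}$, the set $\Sigma_+$ is a union of maximal solutions of \eqref{ODE}.

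The end of $\Sigma_+$ asymptotic to $\cC_0$ is an arc $\theta_+(r)$ with $\theta_0\leq\theta_+<\theta_{a_*}$. Take $R'$ large, and choose $a\in[0,a_*)$ with $\theta_a(R')=\theta_+(R')$. Applying Lemma \ref{ExtLem} to the difference of the two graphs over $\cC_0$ gives $\theta_+=\theta_a$. If $a>0$, then $\Sigma_+\supseteq\Sigma_a$. In that case $\Sigma_+$ has an end with angle $\Theta(a)\in(\theta_0,\theta_*)$, although it is asymptotic to $\cC$. So $a=0$, and $\Sigma_+\supseteq\cC_0$.

Finally, suppose that $\Sigma'\subseteq\Int\Omega_-$ is a smooth self-expander asymptotic to $\cC$. It is static, so $\Sigma'\subseteq\Omega_+$. Far out in a conical neighborhood of $\cC_0$, the set $\Omega_+$ coincides with $\{\ell\leq0\}$. Hence $\ell\leq0$ far out on the end of $\Sigma'$ asymptotic to $\cC_0$. On the other hand, $\ell\to0$ on that end and $\ell\to+\infty$ on the other end, so $\ell\geq0$ on $\Sigma'$ by (a). The first end therefore lies in $\cC_0$. By unique continuation $\Sigma'\supseteq\cC_0$, which is impossible because $\Sigma'$ is smooth at the origin.
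\end{proof}

\subsection{A flow line out of a stable self-expander}
\begin{proof}[Proof of Theorem \ref{ExampleThm}(2)]
Take $(j,k)=(n,1)$, so that $\theta_0=0$. For $\rho>0$, let $\Sigma_\rho$ be generated by the solution with tip $(r,\theta,\psi)=(\rho,0,\pi/2)$. It is symmetric under $z\mapsto-z$. By (b) and (c), it is embedded and asymptotic to a double cone $\{|\theta|=\Theta(\rho)\}$ with $\Theta(\rho)>0$.

By Lemma \ref{ArcLem}, $\Theta$ is $C^1$ and tends to zero as $\rho\to0$. Integrating \eqref{TauODE} over the interval on which $\theta$ increases shows that
\begin{equation}\label{ThinEqn}
\Sigma_\rho\subseteq\{r\geq\rho,\ |\theta|\leq\pi\rho^{-2}\}.
\end{equation}
So $\Theta$ tends to zero as $\rho\to\infty$ as well, and it attains a maximum $\theta_*$. Let $\rho_1$ be the largest maximum point. Let $[\rho_0,\rho_1]$ be the maximal interval, possibly a point, that ends at $\rho_1$ and on which $\Theta=\theta_*$. Put $\Sigma_-=\Sigma_{\rho_0}$, and let $\Omega_-$ be the region it bounds that contains the $z$-axis.

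\emph{Stability.} Let $J_\rho$ be the Jacobi field $\partial_\rho\Sigma_\rho$, with the sign that makes it equal to $1$ at the tip. For large $\rho$, \eqref{ThinEqn} shows that $\Sigma_\rho$ is disjoint from $\Sigma_{\rho_1}$. The set of $\rho>\rho_1$ for which this holds is open, because the asymptotic cones differ. It is closed in $(\rho_1,\infty)$ by the strong maximum principle. So it is all of $(\rho_1,\infty)$. It follows that $J_{\rho_1}\geq0$, and hence $J_{\rho_1}>0$.

On $[\rho_0,\rho_1]$ we have $\Theta'=0$, so $J_\rho$ is bounded by Lemma \ref{ArcLem}(2). The condition $J_\rho>0$ is then open in this interval, by Lemma \ref{ExtLem}, and closed, by the strong maximum principle. Therefore $J_{\rho_0}>0$, and $\Sigma_-$ is stable.

\emph{Failure of minimization.} Suppose $\Sigma_-$ is locally minimizing in $\Omega_-$. By Proposition \ref{DichotomyProp}, case $(-)$ holds, and we have the foliation of the slab $U_\eps$ in \eqref{SlabEqn}. There are $\rho<\rho_0$ arbitrarily close to $\rho_0$ with $\Theta(\rho)<\theta_*$. For such $\rho$, the set $S=\Sigma_\rho\cap\Omega_-$ is compact, and it meets $\Int\Omega_-$ at the tip. By Lemma \ref{ArcLem}(1), the points of $S$ with large $r$ lie within $C/r$ of $\Sigma_-$, where $C$ is independent of $\rho$. Together with continuous dependence, this gives $S\subseteq U_{\eps/2}$ when $\rho$ is close to $\rho_0$.

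The highest leaf that meets $S$ touches $\Sigma_\rho$ from above, at a point of $\Int\Omega_-$. It is not a leaf $v_{a_1}+s$, because those are strict supersolutions. So it is the graph of a supersolution $v_a$ with $a>0$. By the strong maximum principle this whole graph lies in $S$, which contradicts the compactness of $S$.

Hence $\Sigma_-$ is not locally minimizing in $\Omega_-$, and Theorem \ref{MainThm} provides a flow line.
\end{proof}

\appendix
\section{Proofs of Lemmas \ref{EstLem} and \ref{GraphLem}}\label{AppSec}
\begin{proof}[Proof of Lemma \ref{EstLem}]
Let $\Phi_t$ be the flow of $-\xX^\top/2$ on $\Sigma$. Then $e^{t/2}\Phi_t$ is the normal parameterization of the MCF $e^{t/2}\Sigma$. For $|t|\leq2$, this flow has bounded geometry, and all space and time derivatives of its second fundamental form are bounded. Replacing $v$ by $v(\Phi_t(\cdot),t)$ removes the drift $\frac12\xX\cdot\nabla$ from \eqref{GraphEqn}. All other coefficients depend only on $A$ and $\nabla A$. The result is a quasilinear uniformly parabolic equation on a manifold of bounded geometry, whose coefficients are bounded with all derivatives, and which has $0$ as a solution.

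Item (1) follows from the interior Schauder estimates for this equation, and Item (2) from its small data existence theory. For the exterior version of (1), note that $\Phi_t$ moves points outward when $t<0$.

For Item (3), put $L_0=L-|A|^2$, and let $g\in\mathcal Y$. The solutions of $L_0w=g$ on $\Sigma^{\leq R}$ with zero boundary values satisfy $|w|\leq2\sup|g|$. Letting $R\to\infty$ gives a bounded solution on $\Sigma$. View it as a time-independent solution of $\partial_tw=L_0w-g$, and make the substitution above. The inhomogeneous term is then uniformly H\"older continuous in space. This suffices for the interior estimate of the spatial $C^{2,\alpha}$ norm \cite{Brandt}, so $\norm{w}_{C^{2,\alpha}}\leq C\norm{g}_{\mathcal Y}$. The equation then bounds $\xX\cdot\nabla w$ in $\mathcal Y$.

A bounded solution of $L_0w=0$ tends to zero at infinity by Lemma \ref{ExtLem}, and so vanishes by the maximum principle. Thus $L_0\colon\mathcal X\to\mathcal Y$ is an isomorphism. Multiplication by $|A|^2+V$ is compact from $\mathcal X$ to $\mathcal Y$, because this function and its gradient tend to zero at infinity. Item (3) follows.
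\end{proof}

\begin{proof}[Proof of Lemma \ref{GraphLem}]
By Definition \ref{FlowDefn}(2) and Lemma \ref{ArrivalLem}, there is an $R$ such that the MCF $\sqrt s\,M(\log s)$ is smooth on $\{|y|\geq R\sqrt s\}$, with $|A|\leq C/|y|$. Away from the origin it converges to $\cC$ as $s\to0$. Increase $R$ if necessary, and follow the normal trajectory backward from a point $(y,s)$ with $|y|\geq2R\sqrt s$. The trajectory stays in this set and has length at most $Cs/|y|$. Hence $\operatorname{dist}(x,\cC)\leq C/|x|$ for all $x\in M(t)\setminus B_{2R}$ and all $t$.

The same argument applies to $\Sigma$, and to any conical end of a self-expander. For all these hypersurfaces, the slope over $\cC$ and the curvature tend to zero as $r\to\infty$, uniformly in $t$. So, far from the origin, each is a graph over any other with the same cone, and the $C^2$ norm of the graph is as small as we wish.
\end{proof}

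\end{document}
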